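\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{H\"older gradient estimates for singular or degenerate parabolic equations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the interior H\"older gradient estimate of Imbert, Jin and Silvestre for viscosity solutions of
\[
u_t=|\nabla u|^{\gamma}\left(\Delta u+(p-2)|\nabla u|^{-2}u_iu_ju_{ij}\right),
\]
in the full range $p>1$, $\gamma>-1$. The proof compares the solution, or its increments, with four explicit barriers. It needs no Harnack inequality, no small perturbation theorem and no regularization. The only result quoted is the theorem on sums of Crandall and Ishii.
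\end{abstract}

\section{Introduction}

Fix $p\in(1,\infty)$ and $\gamma\in(-1,\infty)$. This paper concerns the equation
\begin{equation}\label{eq:main}
u_t=\tr\big(A(\nabla u)\nabla^2u\big),\qquad
A(q)=|q|^\gamma\Big(I+(p-2)\frac{q\otimes q}{|q|^2}\Big).
\end{equation}
All we use about $A$ is that on $\R^n\setminus\{0\}$ it is smooth, even, positive definite and homogeneous of degree $\gamma$.

For $\gamma=p-2$, equation \eqref{eq:main} is the parabolic $p$-Laplace equation, for which the H\"older continuity of the gradient is due to DiBenedetto--Friedman \cite{DF} and Wiegner \cite{Wi}. For $\gamma=0$ it is the normalized $p$-Laplace equation, treated by Jin--Silvestre \cite{JS}. The whole range was settled by Imbert--Jin--Silvestre \cite{IJS}, whose main theorem is stated below. As in their work, solutions are understood in the viscosity sense of Ohnuma--Sato \cite{OS}; see Section \ref{sec:visc}. We write $Q_r=B_r\times(-r^2,0]$.

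\begin{theorem}\label{thm:main}
Let $p>1$ and $\gamma>-1$, and let $u$ be a bounded viscosity solution of \eqref{eq:main} in $Q_1$. Then $u$ is differentiable with respect to $x$ in $Q_{1/2}$, and
\[
\|\nabla u\|_{C^\alpha(Q_{1/2})}\le C,\qquad
\sup_{\substack{(x,t),(x,s)\in Q_{1/2}\\ t\ne s}}
\frac{|u(x,t)-u(x,s)|}{|t-s|^{\frac{1+\alpha}{2-\alpha\gamma}}}\le C.
\]
Here $\alpha\in(0,1)$ depends only on $n,p,\gamma$ and satisfies $\alpha\gamma\le1$, and $C$ depends only on $n,p,\gamma$ and $\|u\|_{L^\infty(Q_1)}$.
\end{theorem}

Taking this theorem as an input, Attouchi \cite{At} and Attouchi--Ruosteenoja \cite{AR} allowed a bounded right hand side. Sharper estimates are now known in parts of the range: see \cite{LLYZ,LY} for bounds on $u_t$ when $\gamma\ge0$, and \cite{WZJ} for $(p,\gamma)$ near $(2,0)$.

The proof in \cite{IJS} differentiates a regularized equation and rests on an alternative in measure. In one case, the weak Harnack inequality of Krylov and Safonov lowers the supremum of $|\nabla u|$. In the other, $u$ is close to a plane and the small perturbation theorem of Wang \cite{Wa} applies. To return to \eqref{eq:main} one needs classical quasilinear theory, uniform boundary estimates, and the comparison and stability theorems of \cite{OS}.

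Our proof uses none of these tools, because it rests on a different alternative. Suppose that $u$ is $1$-Lipschitz in $x$, and consider the deficit
\[
|x-y|-\big(u(x,t)-u(y,t)\big)\ge0
\]
at one fixed time, on long segments $[x,y]$ centered near the origin. If it is bounded from below on all of them, a Hopf barrier carries this positivity to the diagonal $x=y$ at later times. There the conclusion of Hopf's lemma reads ``deficit $\ge\delta|x-y|$'', so the Lipschitz constant has dropped to $1-\delta$. If instead the deficit is small on one segment, with direction $e$, then $u$ is close to a plane of slope $e$ by the triangle inequality. A quadratic barrier then shows that $u-e\cdot x$ becomes $\frac14$-Lipschitz. In both cases the gradient is confined to a smaller ball, which is either centered at the origin or well separated from it. The step can therefore be repeated indefinitely, and no separate theory is needed for the nondegenerate regime.

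Several ingredients are borrowed. The intrinsic scaling and the plan ``either the gradient shrinks or the solution is flat'' come from \cite{DF,JS,IJS}, and Lemma \ref{lem:time} adapts a barrier argument of \cite{JS,IJS}. Estimating increments by doubling the variables is the method of Ishii--Lions \cite{IL}; see also Andrews--Clutterbuck \cite{AC}. The choice of directions in Lemma \ref{lem:two} is the analytic form of coupling by reflection \cite{LR}, with the diffusion matrix split as in \cite{PW,PP}. The Ishii--Lions method was applied to the deviation from a plane, as in our Lemma \ref{lem:flat}, in \cite{At,AR}, and for the fractional $p$-Laplacian by Giovagnoli--Jesus--Silvestre \cite{GJS1,GJS2}. The remark on long segments is a quantitative form of one made by Crandall--Evans \cite{CE} for infinity harmonic functions. What appears to be new is the Hopf lemma on the diagonal (Lemma \ref{lem:hopf}) and the resulting proof by barriers alone.

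Section \ref{sec:lip} contains the basic two-point inequality and the Lipschitz estimate. Section \ref{sec:time} bounds the oscillation in time, and Section \ref{sec:grad} proves Theorem \ref{thm:main}. The standard facts about viscosity solutions used along the way are checked in Section \ref{sec:visc}.

\section{Lipschitz estimates in space}\label{sec:lip}

A constant is \emph{universal} if it depends only on $n,p,\gamma$. We denote by $\Lip(v;B\times J)$ the supremum over $t\in J$ of the Lipschitz constant of $v(\cdot,t)$ in $B$. For a symmetric matrix $H$ we write $H[a]=Ha\cdot a$.

Fix a universal $\beta>\max(2,\frac{2+\gamma}{1+\gamma})$. By a \emph{solution} in $\Omega\times(T_1,T_2]$, with $\Omega$ open, we mean a continuous function $u$ on this set such that both $u$ and $-u$ have the following properties at every $(x_0,t_0)\in\Omega\times(T_1,T_2)$.
\begin{itemize}
\item[(V1)] If $\varphi\in C^2$, $u-\varphi$ has a local maximum at $(x_0,t_0)$ and $\nabla\varphi(x_0,t_0)\ne0$, then $\varphi_t\le\tr(A(\nabla\varphi)\nabla^2\varphi)$ at this point.
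\item[(V2)] If $a>0$, $h\in C^2$ and $u-a|x-x_0|^\beta-h(t)$ has a local maximum at $(x_0,t_0)$, then $h'(t_0)\le0$.
\end{itemize}
Viscosity solutions have these properties (Section \ref{sec:visc}). They are preserved by translations and by the scaling
\begin{equation}\label{eq:scaling}
u\mapsto \frac1{r\rho}\,u(rx,r^2\rho^{-\gamma}t),\qquad r,\rho>0.
\end{equation}

A \emph{contact point} of a function of $(x,y,t)$ is a point $(\bar x,\bar y,\bar t)\in\Omega\times\Omega\times(T_1,T_2]$ at which it has a local maximum relative to $\{t\le\bar t\}$. For smooth $u$, the next lemma is just the first and second derivative tests. The general case is proved in Section \ref{sec:visc}.

\begin{lemma}\label{lem:test}
Let $u$ be a solution, and let $\Phi$ be smooth near a contact point of $u(x,t)-u(y,t)-\Phi(x,y,t)$. Assume that $\xi^+=\nabla_x\Phi$ and $\xi^-=-\nabla_y\Phi$ are nonzero there. If finitely many pairs of vectors $(a_i^+,a_i^-)$ satisfy $\sum_i a_i^\pm\otimes a_i^\pm=A(\xi^\pm)$, then at the contact point
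\[
\Phi_t\le\sum_i\nabla^2_{x,y}\Phi\,[(a_i^+,a_i^-)].
\]
\end{lemma}

For a pair of points $x,y$ we always write
\[
r=|x-y|,\qquad z=\frac{x+y}2,\qquad \nu=\frac{x-y}{|x-y|}.
\]
Our two-point barriers are functions $F(r,z,t)$, smooth for $r>0$, and $D^2F$ denotes the Hessian with respect to $(r,z)\in\R^{n+1}$. In these variables the equation yields a uniformly parabolic inequality. It is essential that its error term is \emph{quadratic} in $\nabla_zF$.

\begin{lemma}[Two-point inequality]\label{lem:two}
There are universal constants $0<\lambda\le\Lambda$ with the following property. Let $u$ be a solution and $b\in\R^n$. Suppose that
\[
u(x,t)-u(y,t)-b\cdot(x-y)-F(r,z,t)
\]
has a contact point at which $r>0$ and $|\nabla_zF|<|\xi|$, where $\xi=b+F_r\nu$. Then at this point
\begin{equation}\label{eq:two}
|\xi|^{-\gamma}F_t\le\tr(GD^2F)+\Lambda\,\frac{|F_r|}{r}\,\frac{|\nabla_zF|^2}{|\xi|^2}
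\end{equation}
for some symmetric $(n+1)\times(n+1)$ matrix $G$ with $\lambda I\le G\le\Lambda I$.
\end{lemma}

\begin{proof}
Let $\Phi=b\cdot(x-y)+F$, so that $\xi^\pm=\xi\pm\frac12\nabla_zF$. The segment joining the two vectors $\xi^\pm/|\xi|$ lies in $\{\frac12\le|q|\le\frac32\}$. On this annulus $A$ is smooth and $A\ge3\lambda I$ for a universal $\lambda>0$. Since the square root is Lipschitz on symmetric matrices $\ge\lambda I$, the matrices
\[
S^\pm=\big(A(\xi^\pm/|\xi|)-\lambda I-\lambda\,\nu\otimes\nu\big)^{1/2}
\]
satisfy $|S^\pm|\le C$ and $|S^+-S^-|\le C|\nabla_zF|/|\xi|$, with $C$ universal. Let $e_1,\dots,e_n$ be the standard basis, and consider the $2n+1$ pairs $(a^+,a^-)$ given by
\[
(S^+e_i,S^-e_i),\qquad \sqrt\lambda\,(e_i,e_i),\qquad \sqrt\lambda\,(\nu,-\nu).
\]
They satisfy $\sum a^\pm\otimes a^\pm=|\xi|^{-\gamma}A(\xi^\pm)$. Lemma \ref{lem:test}, applied to their multiples by $|\xi|^{\gamma/2}$, gives
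\[
|\xi|^{-\gamma}F_t\le\sum\nabla^2_{x,y}\Phi\,[(a^+,a^-)].
\]
By the chain rule,
\[
\nabla^2_{x,y}\Phi\,[(a^+,a^-)]=D^2F[w]+\frac{F_r}{r}\,\big|(a^+-a^-)^\perp\big|^2,
\qquad w=\Big(\nu\cdot(a^+-a^-),\frac{a^++a^-}2\Big),
\]
where $\perp$ denotes the component orthogonal to $\nu$. This component vanishes for the last $n+1$ pairs, and has length at most $C|\nabla_zF|/|\xi|$ for the first $n$. So \eqref{eq:two} holds with $G=\sum w\otimes w$, which is universally bounded. The last $n+1$ pairs give $w=(0,\sqrt\lambda\,e_i)$ and $w=(2\sqrt\lambda,0)$, whence $G\ge\lambda I$.
\end{proof}

With a multiplicative cutoff, one application of this inequality gives the Lipschitz bound.

\begin{lemma}[Lipschitz estimate]\label{lem:lip}
Let $u$ be a bounded solution in $Q_1$. Then $\Lip(u;B_{3/4}\times[-\frac34,0])\le L$, where $L\ge1$ depends only on $n,p,\gamma$ and $\|u\|_{L^\infty(Q_1)}$.
\end{lemma}

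\begin{proof}
Let $M=2\|u\|_{L^\infty(Q_1)}+1$ and $L>16M$. Fix $(x_0,t_0)\in B_{3/4}\times[-\frac34,0]$ and set
\[
F=g(z)\phi(r)+8M(t_0-t),\qquad \phi(r)=r-\tfrac13r^{3/2},\qquad g=\frac L{\zeta^2},\qquad \zeta=1-64|z-x_0|^2.
\]
On $(0,1]$ we have $\frac12\le\phi'\le1$ and $\phi''=-1/(4\sqrt r)$. We claim that, for $L$ large,
\[
u(x,t)-u(y,t)-F\le0\qquad\text{in }\{r\le\tfrac18,\ \zeta>0,\ t_0-\tfrac18\le t\le t_0\}.
\]
Taking $(z,t)=(x_0,t_0)$ then gives the Lipschitz bound for $|x-y|\le\frac18$, and the lemma follows by subdividing segments.

Suppose that the supremum is positive. Along a maximizing sequence, $r$ stays away from $0$ by the uniform continuity of $u$ in $\overline B_{15/16}\times[-\frac78,0]$, and then $\zeta$ stays away from $0$ because $F<M$. Hence the supremum is attained. At the maximum point, $F<M$ gives $t>t_0-\frac18$ and
\[
\eta^2:=\frac r{\zeta^2}<\frac{2M}L<\frac18 .
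\]
So this is a contact point with $0<r<\frac18$. There $g/2\le F_r\le g$ and $F_{rr}=-g/(4\sqrt r)$. Since $|\nabla g|\le Cg/\zeta$ and $|\nabla^2g|\le Cg/\zeta^2$ with $C$ universal,
\[
|\nabla_zF|\le Cg\eta\sqrt r,\qquad |\nabla_zF_r|\le\frac{Cg\eta}{\sqrt r},\qquad
|\nabla_z^2F|+\frac{|\nabla_zF|^2}{rF_r}\le Cg\eta^2 .
\]
For $L$ large, $\eta$ is small. Lemma \ref{lem:two} then applies with $b=0$ and gives
\[
-8MF_r^{-\gamma}\le\frac g{\sqrt r}\Big(-\frac\lambda4+C\eta\Big)\le-\frac\lambda8F_r .
\]
Thus $F_r^{1+\gamma}\le64M/\lambda$. As $F_r\ge L/2$ and $\gamma>-1$, this is false for $L$ large.
\end{proof}

\section{Oscillation estimates in time}\label{sec:time}

We shall repeatedly subtract a linear function from $u$ and rescale. The resulting functions belong to the following class. Let $D_N=\overline B_N\times[-2,0]$.

\begin{definition}\label{def:norm}
A function $v\in C(D_N)$ is \emph{normalized} in $D_N$ if $\Lip(v;D_N)\le1$ and there is $c\in\R^n$, with $c=0$ or $|c|\ge4$, such that
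\begin{equation}\label{eq:norm}
c\cdot x+v(x,m^\gamma t),\qquad m=\max(1,|c|),
\end{equation}
is a solution in $B_N\times(-2m^{-\gamma},0]$.
\end{definition}

In other words, $v_t=m^{-\gamma}\tr(A(c+\nabla v)\nabla^2v)$. None of the constants below depends on $c$.

\begin{lemma}\label{lem:time}
There is a universal $C_0$ such that, if $v$ is normalized in $D_{N+1}$, then
\[
|v(x,t)-v(x,s)|\le C_0\qquad\text{for all }(x,t),(x,s)\in D_N.
\]
\end{lemma}

\begin{proof}
Fix $x_0\in\overline B_N$, $s\in[-2,0)$ and $K,\eps>0$, and let $\varphi(x)=2|x-x_0|^\beta$. The function
\[
v(x,t)-\varphi(x)-Kt+\eps/t
\]
attains its maximum over $\overline B_1(x_0)\times[s,0)$ at some $(\bar x,\bar t)$. Since $v$ is $1$-Lipschitz in $x$, comparison with $(x_0,\bar t)$ shows that $|\bar x-x_0|<1$. For the same reason, $q=\nabla\varphi(\bar x)$ satisfies $|q|\le1$.

Suppose that $\bar t>s$. If $c+q=0$, then $c=0$ and $\bar x=x_0$, and (V2) gives $K\le0$, which is false. Otherwise (V1) gives
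\[
K\le Cm^{-\gamma}|c+q|^\gamma|\bar x-x_0|^{\beta-2}.
\]
The right hand side is universally bounded. Indeed, if $|c|\ge4$, then $\frac34\le|c+q|/m\le\frac54$. If $c=0$, it is a universal multiple of $|\bar x-x_0|^{\beta(1+\gamma)-(2+\gamma)}\le1$.

So for a large universal $K$ we must have $\bar t=s$, and therefore
\[
v(x_0,t)-Kt+\eps/t\le v(x_0,s)+1-Ks\qquad\text{for }s\le t<0.
\]
Letting $\eps\to0$, we get $v(x_0,t)-v(x_0,s)\le1+2K$, also for $t=0$ by continuity. The same argument applies to $-v$, which is normalized with the vector $-c$.
\end{proof}

\section{H\"older estimates for the gradient}\label{sec:grad}

We first restate the two-point inequality for a normalized function $v$. Suppose that $v(x,t)-v(y,t)-b\cdot(x-y)-F$ has a contact point at which
\begin{equation}\label{eq:range}
r>0,\qquad |F_r|\le2,\qquad \tfrac12\le|b+F_r\nu|\le2,\qquad |\nabla_zF|<\tfrac12 .
\end{equation}
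Apply Lemma \ref{lem:two} to the solution \eqref{eq:norm}, the vector $c+b$ and the function $F(r,z,m^\gamma t)$. Since $c=0$ or $|c|\ge4$, the vector $\xi=c+b+F_r\nu$ satisfies $m/2\le|\xi|\le2m$, and in particular $|\xi|\ge\frac12$. The left hand side of \eqref{eq:two} is $(m/|\xi|)^\gamma F_t$. Dividing by $(m/|\xi|)^\gamma$, and changing the universal constants $\lambda,\Lambda$ once and for all, we obtain
\begin{equation}\label{eq:key}
F_t\le\tr(GD^2F)+\Lambda\frac{|\nabla_zF|^2}r\qquad\text{for some }G\text{ with }\lambda I\le G\le\Lambda I .
\end{equation}

The next lemma is the main step. If the Lipschitz bound is not nearly attained on any long segment at the initial time, then it improves later.

\begin{lemma}[Hopf lemma on the diagonal]\label{lem:hopf}
For every $R\ge1$ there is $\delta\in(0,\frac12)$, depending only on $R,n,p,\gamma$, with the following property. If $v$ is normalized in $D_{R+3}$ and
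\begin{equation}\label{eq:gap}
v(x,-2)-v(y,-2)\le r-\frac1R\qquad\text{for all }x,y\in B_{R+3}\text{ with }r\ge R,\ |z|\le2,
\end{equation}
then $\Lip(v;B_{1/2}\times[-1,0])\le1-\delta$.
\end{lemma}

\begin{proof}
Fix $(x_0,t_0)\in B_{1/2}\times[-1,0]$. We work in the slanted tube
\[
\Sigma=\{(x,y,t):\ |Z|\le1,\ -2\le t\le t_0\},\qquad Z=\big(r-1-R(t_0-t),\,z-x_0\big)\in\R^{n+1}.
\]
In $\Sigma$ we have $R(t_0-t)\le r\le2R+2$ and $|z|<\frac32$, so $x,y\in B_{R+3}$. Moreover, if $Z_1$ is the first coordinate of $Z$, then
\begin{equation}\label{eq:tangent}
|z-x_0|^2\le1-Z_1^2\le2(1+Z_1)\le2r .
\end{equation}

Consider the classical Hopf barrier
\[
\psi=\exp\big(K(t_0-t)\big)\,(E-1),\qquad E=\exp\big(k(1-|Z|^2)\big).
\]
For every $G$ with $\lambda I\le G\le\Lambda I$, we have in $\Sigma$
\[
\frac{\tr(GD^2\psi)-\psi_t}{\exp(K(t_0-t))}\ge E\,\big[4\lambda k^2|Z|^2-2k(n+1)\Lambda-2kR\big]+K(E-1).
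\]
Choose $k\ge1$ so that the bracket is at least $1$ when $|Z|\ge\frac12$. Then choose $K>0$ so that the right hand side is at least $1$ also when $|Z|\le\frac12$, where $E-1\ge\frac34$. Since $|\nabla_z\psi|$ is at most a constant times $|z-x_0|$, \eqref{eq:tangent} shows that in $\Sigma$
\begin{equation}\label{eq:psi}
\tr(GD^2\psi)-\psi_t\ge1,\qquad |\nabla_z\psi|^2\le C_1r,\qquad \psi+|\psi_r|+|\nabla_z\psi|\le C_1,
\end{equation}
where $C_1\ge1$ depends only on $R,n,p,\gamma$.

Let $\delta=1/(2C_1(R+\Lambda))$ and $F=r-\delta\psi$. We claim that $v(x,t)-v(y,t)\le F$ in $\Sigma$. If not, the difference has a positive maximum on this compact set. At the maximum point $\psi>0$, because $v$ is $1$-Lipschitz. Hence $|Z|<1$ and $r>0$. Also $t>-2$: for $t=-2$ we have $r\ge R$, and by \eqref{eq:gap} the difference is at most $-1/R+\delta C_1<0$. So the maximum is a contact point. Since $\delta C_1<\frac12$, \eqref{eq:range} holds with $b=0$. Now \eqref{eq:key} and \eqref{eq:psi} give
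\[
\delta\le\delta\big(\tr(GD^2\psi)-\psi_t\big)\le\Lambda\delta^2\,\frac{|\nabla_z\psi|^2}r\le\Lambda C_1\delta^2<\delta,
\]
a contradiction.

Given $x,y\in B_{1/2}$ and $t_0\in[-1,0]$, apply the claim with $x_0=z$ and $t=t_0$. Then $\psi=\exp(kr(2-r))-1\ge r$, so $v(x,t_0)-v(y,t_0)\le(1-\delta)r$.
\end{proof}

The second lemma treats functions that are initially close to a plane of slope one.

\begin{lemma}\label{lem:flat}
There are universal constants $\kappa\in(0,1)$ and $\ell\ge1$ with the following property. If $v$ is normalized in $D_{\ell+1}$, $|e|=1$ and
\[
\osc_{x\in B_\ell}\big(v(x,-2)-e\cdot x\big)\le\kappa,
\]
then $\Lip(v-e\cdot x;B_{1/2}\times[-1,0])\le\frac14$.
\end{lemma}

\begin{proof}
Let $M=2C_0+1$ and $\ell=1+4M+\sqrt{M/\kappa}$, with $\kappa$ to be chosen. The function $w=v-e\cdot x$ is $2$-Lipschitz in $x$. Together with Lemma \ref{lem:time}, this gives
\begin{equation}\label{eq:w}
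w(x,t)-w(y,t)\le\min(M,2r)\qquad\text{for }x,y\in B_\ell,\ t\in[-2,0].
\end{equation}
Fix $(x_0,t_0)\in B_{1/2}\times[-1,0]$ and set
\[
F=\phi(r)+\kappa|z-x_0|^2+\kappa(t_0-t),\qquad \phi(r)=\frac r4-\frac{r^2}{64M}.
\]
Note that $0\le\phi'\le\frac14$ on $[0,8M]$ and $\phi(8M)=M$. We claim that $w(x,t)-w(y,t)\le F$ on the compact set
\[
\{r\le8M,\ \kappa|z-x_0|^2\le M,\ -2\le t\le t_0\},
\]
in which $x,y\in B_\ell$. Taking $(z,t)=(x_0,t_0)$ then proves the lemma.

Suppose that the difference has a positive maximum. By \eqref{eq:w}, at the maximum point $0<r<8M$ and $\kappa|z-x_0|^2<\min(M,2r)$. Also $t>-2$, since $F\ge\kappa$ for $t=-2$. So it is a contact point, and
\[
|\nabla_zF|^2=4\kappa^2|z-x_0|^2\le8\kappa r\le64\kappa M.
\]
For small $\kappa$, \eqref{eq:range} holds with $b=e$, and \eqref{eq:key} gives
\[
-\kappa\le-\frac\lambda{32M}+(2n+8)\Lambda\kappa .
\]
This is false if $\kappa$ is universally small.
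\end{proof}

One of the two lemmas always applies.

\begin{corollary}\label{cor:step}
There are universal constants $N\ge4$ and $\delta\in(0,\frac12)$ such that every $v$ normalized in $D_N$ satisfies one of the following:
\begin{itemize}
\item[(i)] $\Lip(v;B_{1/2}\times[-1,0])\le1-\delta$;
\item[(ii)] $\Lip(v-e\cdot x;B_{1/2}\times[-1,0])\le\frac14$ for some unit vector $e$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $\kappa,\ell$ from Lemma \ref{lem:flat}. Let $H=(\ell+2)^2$, $R=(1+2H)/\kappa$ and $N=R+3$, and take $\delta$ from Lemma \ref{lem:hopf}. If \eqref{eq:gap} holds, we have (i). Otherwise there are points $x^\pm=\bar z\pm he$ in $B_N$, with $|e|=1$, $|\bar z|\le2$ and $2h\ge R$, such that $f=v(\cdot,-2)$ satisfies
\[
f(x^+)-f(x^-)>2h-1/R.
\]
For $x\in B_\ell$ and $x'=x-\bar z$, the concavity of the square root gives
\[
|x-x^\pm|=\sqrt{h^2\mp2h\,e\cdot x'+|x'|^2}\le h\mp e\cdot x'+H/R .
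\]
Since $f(x^+)-|x-x^+|\le f(x)\le f(x^-)+|x-x^-|$, it follows that
\[
f(x^+)-h-H/R\le f(x)-e\cdot x'\le f(x^-)+h+H/R .
\]
The two bounds differ by at most $(1+2H)/R=\kappa$. Lemma \ref{lem:flat} now gives (ii).
\end{proof}

It remains to iterate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $L$ from Lemma \ref{lem:lip} and $N,\delta$ from Corollary \ref{cor:step}. Define universal constants $\tau,\sigma,\theta\in(0,1)$ by
\[
\tau=\frac{2^{-|\gamma|}}{2N},\qquad \sigma=2^{-|\gamma|}\tau^2,\qquad \sigma^\theta=1-\delta .
\]
Let $r_k=\tau^kr_0$, where $r_0=\min(\frac1{4N},\frac12L^{\gamma/2})$. Below, $C$ depends only on $n,p,\gamma$ and $\|u\|_{L^\infty(Q_1)}$. Fix $(x_0,t_0)\in Q_{1/2}$.

\medskip
\emph{Step 1: the iteration.} We construct $q_k\in\R^n$ and $\rho_k>0$, with $q_k=0$ or $|q_k|\ge4\rho_k$, such that
\begin{equation}\label{eq:ind}
\Lip\big(u-q_k\cdot x;\ \overline B_{Nr_k}(x_0)\times[t_0-2T_k,t_0]\big)\le\rho_k,
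\end{equation}
where $T_k=r_k^2\mu_k^{-\gamma}$ and $\mu_k=\max(\rho_k,|q_k|)$. By Lemma \ref{lem:lip} we may start with $q_0=0$ and $\rho_0=L$. Given $q_k$ and $\rho_k$, the function
\[
v_k(x,t)=\frac{u(x_0+r_kx,\,t_0+T_kt)-r_k\,q_k\cdot x}{r_k\rho_k}
\]
is normalized in $D_N$ with $c=q_k/\rho_k$ and $m=\mu_k/\rho_k$, by \eqref{eq:ind} and \eqref{eq:scaling}. Apply Corollary \ref{cor:step} to $v_k$ and set
\[
(q_{k+1},\rho_{k+1})=
\begin{cases}
\big(q_k,\,(1-\delta)\rho_k\big)&\text{if (i) holds},\\
\big(q_k+\rho_ke,\,\rho_k/4\big)&\text{otherwise, with $e$ from (ii)}.
\end{cases}
\]
Then $u-q_{k+1}\cdot x$ is $\rho_{k+1}$-Lipschitz with respect to $x$ in $B_{r_k/2}(x_0)\times[t_0-T_k,t_0]$.

In the second case, $|q_{k+1}|=\rho_k$ if $q_k=0$, and $\frac34|q_k|\le|q_{k+1}|\le\frac54|q_k|$ otherwise. So in both cases $q_{k+1}=0$ or $|q_{k+1}|\ge4\rho_{k+1}$, and $\frac12\le\mu_{k+1}/\mu_k\le2$. Consequently
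\begin{equation}\label{eq:T}
\sigma T_k\le T_{k+1}\le\tfrac12T_k .
\end{equation}
Together with $Nr_{k+1}\le r_k/2$, this proves \eqref{eq:ind} for $k+1$.

By construction, $\rho_k\le L(1-\delta)^k=L\sigma^{k\theta}$ and $|q_{k+1}-q_k|\le\rho_k$. Hence $q_k$ converges and $\mu_k\le L/\delta$. Since $r_k\ge\sigma^kr_0$ and $T_k\ge\sigma^kT_0$, we also have
\begin{equation}\label{eq:decay}
\rho_k\le C\min(r_{k+1},T_{k+1})^\theta .
\end{equation}

\medskip
\emph{Step 2: the gradient.} By \eqref{eq:ind}, $u(\cdot,t_0)$ is differentiable at $x_0$, with gradient $\lim q_k$. As $(x_0,t_0)$ is arbitrary, $\nabla u$ exists everywhere in $Q_{1/2}$, and $|\nabla u|\le L$.

Let $(x,t)\in Q_{1/2}$ be another point, with $t\le t_0$. Assume first that $|x-x_0|\le r_0$ and $t_0-t\le T_0$. Let $k$ be the largest index such that $|x-x_0|\le r_k$ and $t_0-t\le T_k$. By \eqref{eq:ind}, both $\nabla u(x,t)$ and $\nabla u(x_0,t_0)$ are within $\rho_k$ of $q_k$. By \eqref{eq:decay} and the maximality of $k$,
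\begin{equation}\label{eq:gradholder}
|\nabla u(x,t)-\nabla u(x_0,t_0)|\le C\big(|x-x_0|+|t-t_0|\big)^\theta .
\end{equation}
If $|x-x_0|>r_0$ or $t_0-t>T_0$, the same bound follows from $|\nabla u|\le L$.

\medskip
\emph{Step 3: the time variable.} Since $\gamma>-1$ and $\rho_k\le\mu_k\le L/\delta$, we have $r_k^2\rho_k\le T_k\mu_k^{1+\gamma}\le CT_k$. If $T_{k+1}<t_0-t\le T_k$, then Lemma \ref{lem:time} applied to $v_k$, together with \eqref{eq:T} and \eqref{eq:decay}, gives
\begin{equation}\label{eq:timeholder}
|u(x_0,t)-u(x_0,t_0)|\le C_0r_k\rho_k\le C(T_k\rho_k)^{1/2}\le C|t-t_0|^{\frac{1+\theta}2}.
\end{equation}
If $t_0-t>T_0$, the final bound follows from the boundedness of $u$.

Now choose a universal $\alpha\in(0,\theta]$ so small that $\alpha\gamma\le1$ and $\frac{1+\alpha}{2-\alpha\gamma}\le\frac{1+\theta}2$. Then \eqref{eq:gradholder} and \eqref{eq:timeholder} prove the theorem, whether the $C^\alpha$ norm is taken with respect to the Euclidean or the parabolic distance.
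\end{proof}

\section{Viscosity solutions}\label{sec:visc}

We still have to check (V1), (V2) and Lemma \ref{lem:test}. This section does not use the preceding estimates.

The definition in \cite{OS}, adopted in \cite{IJS}, is as follows. Let $\mathcal F$ consist of those $f\in C^2([0,\infty))$ with $f(0)=f'(0)=f''(0)=0$ and $f''>0$ on $(0,\infty)$ for which $g(x)=f(|x|)$ satisfies $\tr(A(\nabla g)\nabla^2g)\to0$ as $x\to0$. Call $\varphi\in C^2(Q_1)$ \emph{admissible} if, near each point $(x_0,t_0)$ where $\nabla\varphi$ vanishes,
\[
|\varphi(x,t)-\varphi(x_0,t_0)-\varphi_t(x_0,t_0)(t-t_0)|\le f(|x-x_0|)+o(|t-t_0|)
\]
for some $f\in\mathcal F$.

\begin{definition}
A function $u\in C(Q_1)$ is a \emph{viscosity solution} of \eqref{eq:main} if, for every admissible $\varphi$, the inequality $\varphi_t\le\tr(A(\nabla\varphi)\nabla^2\varphi)$ holds at local maxima of $u-\varphi$, and the reverse inequality holds at local minima. The right hand side is read as $0$ where $\nabla\varphi=0$.
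\end{definition}

Since $A$ is even, $-u$ is a viscosity solution whenever $u$ is. Property (V2) holds because $ar^\beta\in\mathcal F$. For (V1), let $l$ be the first order Taylor polynomial of $\varphi$ at $X_0=(x_0,t_0)$, and let $\chi\in C_c^\infty(\R^{n+1})$ equal $1$ near the origin. The function $l+\chi((\cdot-X_0)/\eps)(\varphi-l)$ agrees with $\varphi$ near $X_0$, and its spatial gradient is $\nabla\varphi(X_0)+O(\eps)$ everywhere. For small $\eps$ this gradient never vanishes, so the function is admissible.

For Lemma \ref{lem:test} we use the theorem on sums, which is a statement about semicontinuous functions and involves no equation. Recall that $(P,M)\in\overline J^{2,+}U(X)$, for continuous $U$, means that $(P,M)=\lim(D\varphi_k,D^2\varphi_k)(X_k)$, where $X_k\to X$, $\varphi_k\in C^2$, and $U-\varphi_k$ has a local maximum at $X_k$.

\begin{theorem}[{\cite[Theorem 3.2]{CIL}}]\label{thm:sums}
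Let $U_1,U_2$ be continuous on open subsets of $\R^d$, and let $\Psi$ be $C^2$. Suppose that $U_1(X_1)+U_2(X_2)-\Psi(X_1,X_2)$ has a local maximum at $(\bar X_1,\bar X_2)$, where $\Psi$ has gradient $(P_1,P_2)$ and Hessian $H$. Then for every $\eps>0$ there are symmetric matrices $M_1,M_2$ such that
\[
(P_i,M_i)\in\overline J^{2,+}U_i(\bar X_i)\quad(i=1,2),\qquad
\begin{pmatrix}M_1&0\\0&M_2\end{pmatrix}\le H+\eps H^2 .
\]
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Let $(\bar x,\bar y,\bar t)$ be the contact point. We double the time variable as well, and set
\[
\Psi=\Phi(x,y,t)+|(x-\bar x,y-\bar y,t-\bar t)|^4+j(t-s)^2+\frac1{j(\bar t-t)}+\frac1{j(\bar t-s)} .
\]
Maximize $u(x,t)-u(y,s)-\Psi$ over the points $(x,y,t,s)$ with $t,s<\bar t$ in a small closed neighborhood of $(\bar x,\bar y,\bar t,\bar t)$. Comparison with $x=\bar x$, $y=\bar y$, $t=s=\bar t-j^{-1/2}$ shows that, as $j\to\infty$, the lower limit of the maxima is at least the value of $u(x,t)-u(y,t)-\Phi$ at the contact point. Hence $t-s\to0$ at the maximum points, and the quartic term forces these points to converge to $(\bar x,\bar y,\bar t,\bar t)$. For large $j$ they are therefore interior local maxima, at which
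\[
\xi_j^+:=\nabla_x\Psi\to\xi^+,\qquad \xi_j^-:=-\nabla_y\Psi\to\xi^-,\qquad
\nabla^2_{x,y}\Psi\to\nabla^2_{x,y}\Phi,\qquad \Psi_t+\Psi_s\ge\Phi_t+o(1).
\]
Here the derivatives of $\Phi$ are taken at the contact point.

Apply Theorem \ref{thm:sums} with $d=n+1$, $U_1=u$ and $U_2=-u$, and let $M^+,M^-$ be the spatial blocks of $M_1,M_2$. Since $A$ is even and is continuous near $\xi_j^\pm\ne0$, (V1) for $u$ and $-u$ gives
\[
\Psi_t\le\tr\big(A(\xi_j^+)M^+\big),\qquad \Psi_s\le\tr\big(A(\xi_j^-)M^-\big).
\]
The vectors $a_{i,j}^\pm=A(\xi_j^\pm)^{1/2}A(\xi^\pm)^{-1/2}a_i^\pm$ converge to $a_i^\pm$ and satisfy $\sum_ia_{i,j}^\pm\otimes a_{i,j}^\pm=A(\xi_j^\pm)$. Thus, for fixed $j$,
\[
\Psi_t+\Psi_s\le\sum_i\big(M^+[a_{i,j}^+]+M^-[a_{i,j}^-]\big)
\le\sum_i\nabla^2_{x,y}\Psi\,[(a_{i,j}^+,a_{i,j}^-)]+O(\eps).
\]
The lemma follows by letting $\eps\to0$ and then $j\to\infty$.
\end{proof}

\end{document}
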